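\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\gH}{\mathfrak H}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Boussinesq divisor via Fourier series]
{The inverse problem for the divisor of the good Boussinesq equation via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badanin and Korotyaev proved that the three-point Dirichlet eigenvalues
and the norming constants of the Boussinesq Lax operator are analytic
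coordinates near the zero coefficients. We give a short self-contained
proof of their theorem. Floquet solutions are expanded in Fourier series,
and one Neumann series reduces the computation of the spectral data to
three scalar fixed point equations. Neither asymptotics of fundamental
solutions nor formulas for gradients are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
We study the recovery of the 1-periodic coefficients $u=(p,q)$ of the equation
\begin{equation}\label{eq}
(y''+py)'+py'+qy=\lambda y,\qquad \lambda\in\C,
\end{equation}
from spectral data attached to the three-point conditions
\begin{equation}\label{bc}
y(0)=y(1)=y(2)=0 .
\end{equation}
The pair $u$ lies in the real Hilbert space
$$
\gH_1=\Big\{(p,q)\in H^1(\R/\Z)\oplus L^2(\R/\Z):\int_0^1p\,dx=\int_0^1q\,dx=0\Big\}
$$
with the norm $\|u\|_1^2=\|p'\|_{L^2}^2+\|q\|_{L^2}^2$.
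We write $\cB(r)$ for the ball $\|u\|_1<r$ in $\gH_1$, and $\cB_\C(r)$ for
the same ball in the complexification.

Solutions of \eqref{eq} are taken in $H^3_{loc}(\R)$. They form a
three-dimensional space, on which the shift $(Ty)(x)=y(x+1)$ acts.
The eigenvalues of $T$ are the \emph{multipliers}, and its eigenvectors
are the \emph{Floquet solutions}. By Liouville's formula, the product of
the three multipliers is $1$.

The left side of \eqref{eq} is the Lax operator of the good Boussinesq
equation. McKean \cite{McK81} identified the eigenvalues of
\eqref{eq}, \eqref{bc} with the projections of the pole divisor of the
normalized Floquet solution, and treated the inverse problem for small
smooth coefficients. Badanin and Korotyaev announced the local inverse
theorem in $\gH_1$ in \cite{BK24a} and proved it in \cite{BK26}.
Their proof has two stages. Uniform asymptotics of the spectral data are
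derived in \cite{BK25} from Birkhoff-type representations of the fundamental
matrix. Then the gradients of the characteristic determinant, the eigenvalues,
a multiplier and the norming constants are computed and estimated in \cite{BK26}.
The same authors relate these data to a Hill equation with an energy-dependent
potential in \cite{BK24}. Bondarenko \cite{Bo26} solved a different inverse
problem, in which the three-point spectrum is supplemented by a second spectrum.

Our proof replaces both stages and uses no result of these papers.
Following McKean, we regard an eigenfunction as a Floquet solution that
vanishes at $0$. We expand it in a Fourier series and treat its Floquet
exponent as an unknown, together with $\lambda$. In this way the exponentially
growing solution never has to be compared with the decaying ones.
All estimates hold for complex coefficients, so Cauchy's inequality takes
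the place of the gradient computations.

Two tools are borrowed from the theory of Hill's operator. The elimination of
non-resonant Fourier modes is the Lyapunov--Schmidt reduction of Kappeler and
Mityagin \cite{KM01}, see also Djakov and Mityagin \cite{DM06}.
P\"oschel \cite{P11} combined this reduction with analyticity and the inverse
function theorem for a map close to the identity.

\emph{Below $c$, $C$ and the constants in the symbols $O(\cdot)$ are positive
and absolute. So is the small radius $\ve_0\le1$, which is decreased
finitely many times in the proofs.}

\subsection{Eigenvalues}
Put $\Z_0=\Z\setminus\{0\}$, $\nu=\pi/\sqrt3$, and
$$
\mu_n^o=(2\nu n)^3,\qquad \cD_n=\{z^3:|z-2\nu n|<1\},\qquad n\in\Z_0 .
$$
The domains $\cD_n$ are pairwise disjoint and symmetric about the real axis.
The linear parts of the spectral data are expressed through
\begin{equation}\label{ab}
\begin{aligned}
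a_n(u)&=\int_0^1(q-2\nu np)\cos2\pi nx\,dx=\wh q_{cn}+\frac{\wh{p'}_{sn}}{\sqrt3},\\
b_n(u)&=\int_0^1(q-2\nu np)\sin2\pi nx\,dx=\wh q_{sn}-\frac{\wh{p'}_{cn}}{\sqrt3},
\end{aligned}
\end{equation}
where $\wh f_{cn}=\int_0^1f\cos2\pi nx\,dx$ and $\wh f_{sn}=\int_0^1f\sin2\pi nx\,dx$
for all $n\in\Z_0$.

\begin{theorem}\label{T1}
For $u\in\cB_\C(\ve_0)$ the problem \eqref{eq}, \eqref{bc} has exactly one
eigenvalue $\mu_n$ in each $\cD_n$, $n\in\Z_0$, and no further eigenvalues.
The function $h_{cn}=\mu_n-\mu_n^o$ is analytic on $\cB_\C(\ve_0)$,
real on $\cB(\ve_0)$, and
\begin{equation}\label{ashc}
\Big|h_{cn}(u)+a_n(u)+\frac{b_n(u)}{\sqrt3}\Big|\le\frac{C\|u\|_1^2}{|n|}.
\end{equation}
\end{theorem}

\subsection{Norming constants}
These are defined by means of the transposed equation
\begin{equation}\label{eqt}
-(\wt y''+p\wt y)'-p\wt y'+q\wt y=\lambda\wt y .
\end{equation}
Put $u^-(x)=(p(-x),q(-x))$ and $u_*^-(x)=(p(-x),-q(-x))$.
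We shall see that the eigenvalues of \eqref{eqt}, \eqref{bc} are
$\wt\mu_n(u)=\mu_n(u^-)$. For $n\in\N$ let $\wt y_n$ be the eigenfunction
at $\wt\mu_n$ with $\wt y_n'(0)=1$. Let $\tau_3(\wt\mu_n)$ be the multiplier of
\eqref{eq} at $\lambda=\wt\mu_n$ with the largest modulus; this is the
multiplier close to $\exp\wt\mu_n^{1/3}$. As in \cite{BK26}, for real $u$ we set
\begin{equation}\label{defhs}
h_{sn}(u)=8(\pi n)^2\log\big|\wt y_n'(1)\,\tau_3^{-1/2}(\wt\mu_n)\big|,
\qquad h_{s,-n}(u)=-h_{sn}(u_*^-),\qquad n\in\N .
\end{equation}

\begin{theorem}\label{T2}
For $u\in\cB(\ve_0)$ and $n\in\N$ the eigenfunction $\wt y_n$ exists and is
unique, and $\tau_3(\wt\mu_n)$ is well defined and positive.
Every $h_{sn}$, $n\in\Z_0$, extends analytically to $\cB_\C(\ve_0)$, where
\begin{equation}\label{ashs}
\big|h_{sn}(u)-a_n(u)-\sqrt3\,b_n(u)\big|\le\frac{C\|u\|_1^2}{|n|}.
\end{equation}
\end{theorem}

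\subsection{Inverse results}
With $\ell^2=\ell^2(\Z_0)$, define the mappings $h$ and $\cF$ into
$\ell^2\oplus\ell^2$ by
$$
h=(h_n)_{n\in\Z_0},\quad h_n=(h_{cn},h_{sn}),\qquad
\cF=(\cF_n)_{n\in\Z_0},\quad
\cF_nu=\Big(-a_n-\frac{b_n}{\sqrt3},\ a_n+\sqrt3\,b_n\Big).
$$
This is the operator $\cF$ of \cite{BK26}, with its matrix factors multiplied out.
The following statement contains the main result of that paper,
\cite[Theorem~1.3]{BK26}.

\begin{theorem}\label{T3}
The operator $\cF:\gH_1\to\ell^2\oplus\ell^2$ is an isomorphism.
For every sufficiently small $\ve>0$ the mapping $h$ is a real analytic
bijection of $\cB_\C(\ve)$ onto the open set $h(\cB_\C(\ve))$.
Its inverse is analytic, $h(u)$ is real if and only if $u$ is real, and
\begin{equation}\label{main}
\|h(u)-\cF u\|\le C\|u\|_1^2,\qquad u\in\cB_\C(\ve).
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
1) For real $u$ the estimates \eqref{ashc} and \eqref{ashs} are due to \cite{BK25}.

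\noindent 2) Cauchy's inequality applied to them gives, for $u\in\cB_\C(\ve_0/2)$,
$$
|d_uh_n(w)-\cF_nw|\le C\|u\|_1\|w\|_1/|n| .
$$
Pointwise bounds for the gradients, and the simplicity of the zeros of the
characteristic determinant, are also stated in \cite{BK26}. They are not part of
Theorem~\ref{T3}, and we neither use nor reprove them.

\medskip

Section~\ref{S2} reduces the search for Floquet solutions to a finite linear
system; its Lemma~\ref{Lred} contains the one substantial estimate of the paper.
Section~\ref{S3} solves this system and proves Theorem~\ref{T1}.
Theorems~\ref{T2} and~\ref{T3} are deduced in Section~\ref{S4}.

\section{Floquet solutions and their Fourier coefficients}\label{S2}

\subsection{Preliminaries}
We use three standard facts about analytic maps between open subsets of complex
Banach spaces; see \cite[App.~A, B]{PT87} for the general theory.

\emph{Cauchy's inequality}: if $\|f\|\le M$ on the ball of radius $r$ about $u$,
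then $\|d_uf\|\le M/r$.

\emph{Vitali's theorem}: a pointwise limit of a locally uniformly bounded sequence
of analytic maps is analytic.

\emph{The inverse function theorem}: if $d_uf$ is invertible, then $f$ maps a
neighborhood of $u$ onto an open set and has an analytic inverse there.

For $\theta\in2\pi i\Z$ put $\wh f(\theta)=\int_0^1f(x)e^{-\theta x}dx$.
Then $\wh p(0)=\wh q(0)=0$. Parseval's identity and the Cauchy--Schwarz
inequality give
\begin{equation}\label{four}
|\theta\wh p(\theta)|+|\wh q(\theta)|\le2\|u\|_1,\qquad
\sum_\theta|\wh p(\theta)|\le\|u\|_1,\qquad
\sum_\theta|\theta^2\wh p(\theta)\wh p(-\theta)|\le\|u\|_1^2 .
\end{equation}

Fix $k,\lambda\in\C$ and consider the lattice $\Gamma=k+2\pi i\Z$.
A solution of \eqref{eq} with $Ty=e^ky$ has an expansion
$$
y=\sum_{\zeta\in\Gamma}c_\zeta e^{\zeta x},\qquad (c_\zeta)\in\ell^1(\Gamma).
$$
Write \eqref{eq} as $y'''+2(py)'+(q-p')y=\lambda y$. A series of the above form
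satisfies this equation in the sense of distributions if and only if
\begin{equation}\label{sys}
d_\zeta c_\zeta+\sum_{\xi\in\Gamma}V_{\zeta\xi}c_\xi=0\qquad\forall\ \zeta\in\Gamma,
\end{equation}
where
$$
d_\zeta=\zeta^3-\lambda,\qquad
V_{\zeta\xi}=(\zeta+\xi)\wh p(\zeta-\xi)+\wh q(\zeta-\xi).
$$
In that case $y$ is continuous and $(y''+2py)'\in L^2_{loc}$. Hence $y\in C^2$,
and then $y\in H^3_{loc}$. So \eqref{sys} in $\ell^1(\Gamma)$ describes exactly the
solutions with $Ty=e^ky$. By \eqref{four},
\begin{equation}\label{V}
V_{\zeta\zeta}=0,\qquad
V_{\zeta\xi}=2\zeta\,\wh p(\zeta-\xi)+O(\|u\|_1)=2\xi\,\wh p(\zeta-\xi)+O(\|u\|_1).
\end{equation}

\subsection{Resonant points}
Let $z$ be any cube root of $\lambda$, and put $N=1+|z|$ and $\omega=e^{2\pi i/3}$.
We call $\zeta\in\Gamma$ \emph{resonant} if its distance to one of the roots
$\omega z,\omega^2z,z$ is less than $\frac12$. Let $J$ be the set of resonant
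points. Different resonant points are close to different roots, so $J$ has at
most three elements.

\begin{lemma}\label{Lres}
The points of $\Gamma\setminus J$ satisfy
\begin{equation}\label{nonres}
|d_\zeta|\ge c(N+|\zeta|)^2,\qquad
\sum_{\zeta\notin J}\frac1{|d_\zeta|}\le\frac CN .
\end{equation}
For $\zeta,\xi\in J$, $\xi\ne\zeta$, we have $|\zeta-\xi|\ge cN$.
Every $\zeta\in J$ satisfies $|\zeta|\le N$ and $|d_\zeta|\le CN^2$.
\end{lemma}

\begin{proof}
Let $\zeta\notin J$. The number $|d_\zeta|$ is the product of the distances from
$\zeta$ to the three roots. The smallest distance is at least $\frac12$.
Each of the other two is at least
$$
\max\Big\{\frac12,\ \frac{\sqrt3}2|z|,\ |\zeta|-|z|\Big\}\ge c(N+|\zeta|).
$$
This proves \eqref{nonres}, because $\sum_{\zeta\in\Gamma}(N+|\Im\zeta|)^{-2}\le C/N$.
Two resonant points are at distance at least $\max\{2\pi,\sqrt3|z|-1\}\ge cN$.
The last assertion follows from $|\zeta|<|z|+\frac12$.
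\end{proof}

\subsection{Reduction to the resonant points}
We now eliminate all the coefficients $c_\zeta$ with $\zeta\notin J$.

\begin{lemma}\label{Lred}
For all $k,z\in\C$ and $u\in\cB_\C(\ve_0)$ there are numbers $m_\xi$ and
$S_{\zeta\xi}$, $\zeta,\xi\in J$, with the following properties.

i) The map $y\mapsto(c_\xi)_{\xi\in J}$ is a linear bijection from the solutions of
\eqref{eq} with $Ty=e^ky$ onto the solutions of the system
\begin{equation}\label{red}
d_\zeta c_\zeta+\sum_{\xi\in J}S_{\zeta\xi}c_\xi=0,\qquad\zeta\in J .
\end{equation}
Moreover, $y(0)=\sum_{\xi\in J}m_\xi c_\xi$.

ii) The following estimates hold:
\begin{equation}\label{rough}
|m_\xi-1|\le\frac{C\|u\|_1}N\le\frac12,\qquad |S_{\zeta\xi}|\le C\|u\|_1,
\end{equation}
\begin{equation}\label{fine}
|S_{\zeta\xi}-V_{\zeta\xi}|\le C\|u\|_1^2\,\frac{N+|d_\zeta|}{N^2}.
\end{equation}

iii) Let $(k,z)$ range over an open set on which $\{l\in\Z:k+2\pi il\in J\}$
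does not change. Then $m_\xi$ and $S_{\zeta\xi}$, labelled by these integers,
are analytic functions of $(k,z,u)$.
\end{lemma}

\begin{proof}
i) Let $K$ be the matrix with $K_{\zeta\xi}=V_{\zeta\xi}/d_\zeta$ for
$\zeta\notin J$ and $K_{\zeta\xi}=0$ for $\zeta\in J$. By \eqref{four}, \eqref{V}
and \eqref{nonres}, its norm on $\ell^1(\Gamma)$ satisfies
\begin{equation}\label{K}
\|K\|\le\sup_{\xi}\sum_{\zeta\notin J}
\frac{2|\zeta|\,|\wh p(\zeta-\xi)|+C\|u\|_1}{|d_\zeta|}
\le\frac{C\|u\|_1}N\le\frac12 .
\end{equation}
Let $e_\xi$ be the unit vectors of $\ell^1(\Gamma)$. The equations \eqref{sys}
with $\zeta\notin J$ say that $(1+K)(c_\zeta)_{\zeta\in\Gamma}=\sum_{\xi\in J}c_\xi e_\xi$,
that is,
$$
(c_\zeta)_{\zeta\in\Gamma}=\sum_{\xi\in J}c_\xi\phi_\xi,\qquad
\phi_\xi=(1+K)^{-1}e_\xi .
$$
Here the values $c_\xi$, $\xi\in J$, are arbitrary, since $\phi_\xi$ and $e_\xi$
agree on $J$. Put
$$
m_\xi=\sum_{\eta\in\Gamma}(\phi_\xi)_\eta,\qquad
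S_{\zeta\xi}=\sum_{\eta\in\Gamma}V_{\zeta\eta}(\phi_\xi)_\eta .
$$
Then $y(0)=\sum m_\xi c_\xi$, and the equations \eqref{sys} with $\zeta\in J$
become \eqref{red}.

ii) The estimate of $m_\xi$ follows from \eqref{K}. Let $\zeta,\xi\in J$.
By \eqref{V}, we have $\sup_\eta|V_{\zeta\eta}|\le CN\|u\|_1$. Therefore
$(1+K)^{-1}=1-K+K^2(1+K)^{-1}$ gives
$$
S_{\zeta\xi}=V_{\zeta\xi}-\sum_{\eta\notin J}\frac{V_{\zeta\eta}V_{\eta\xi}}{d_\eta}
+O\Big(\frac{\|u\|_1^3}N\Big).
$$
Apply the first form of \eqref{V} to $V_{\zeta\eta}$ and the second to $V_{\eta\xi}$.
The resulting error in the sum is at most
$$
C\sum_{\eta\notin J}
\frac{N\|u\|_1\big(|\wh p(\zeta-\eta)|+|\wh p(\eta-\xi)|\big)+\|u\|_1^2}{|d_\eta|}
\le\frac{C\|u\|_1^2}N .
$$
Hence
$$
S_{\zeta\xi}=V_{\zeta\xi}-4\zeta\xi A+O\Big(\frac{\|u\|_1^2}N\Big),\qquad
A=\sum_{\eta\notin J}\frac{\wh p(\zeta-\eta)\wh p(\eta-\xi)}{d_\eta}.
$$
So \eqref{fine} will follow from the bound $|A|\le C\|u\|_1^2(N+|d_\zeta|)/N^4$.

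Let $\zeta\ne\xi$. Since $|\zeta-\xi|\ge cN$, in each term one of the two factors
$\wh p$ is $O(\|u\|_1/N)$. The other factor is summable by \eqref{four}, and
$|d_\eta|\ge cN^2$. Thus $|A|\le C\|u\|_1^2/N^3$.

Let $\zeta=\xi$, and write $\eta=\zeta+\theta$. There are at most two terms with
$\zeta-\theta\in J$. They have $|\theta|\ge cN$, so they are $O(\|u\|_1^2/N^4)$.
The set of the remaining $\theta$ is symmetric about $0$. Pairing $\theta$ with
$-\theta$, we find that their contribution to $A$ equals
$$
\frac12\sum_\theta\wh p(\theta)\wh p(-\theta)
\Big(\frac1{d_{\zeta+\theta}}+\frac1{d_{\zeta-\theta}}\Big)
=\sum_\theta\wh p(\theta)\wh p(-\theta)\,
\frac{d_\zeta+3\zeta\theta^2}{d_{\zeta+\theta}\,d_{\zeta-\theta}} .
$$
By \eqref{four} and \eqref{nonres}, this is $O(\|u\|_1^2(|d_\zeta|+N)/N^4)$.
The estimate \eqref{fine} is proved.

For distinct $\zeta,\xi\in J$ we have $|\zeta+\xi|\le2N\le C|\zeta-\xi|$, so
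$|V_{\zeta\xi}|\le C\|u\|_1$. Together with $V_{\zeta\zeta}=0$, $|d_\zeta|\le CN^2$
and \eqref{fine}, this gives the estimate of $S_{\zeta\xi}$ in \eqref{rough}.

iii) Replace $K$ by its finite sections. They have norm at most $\frac12$ and
converge to $K$ strongly. The corresponding approximations of $m_\xi$ and
$S_{\zeta\xi}$ are analytic, locally uniformly bounded, and converge pointwise.
It remains to apply Vitali's theorem.
\end{proof}

\section{Multipliers and eigenvalues}\label{S3}

\subsection{Local coordinates}
Let $n\in\Z_0$ and $|z-2\nu n|<1$, so that $2|n|<|z|<N\le C|n|$.
We parametrize the possible resonant points by
$$
k_j=\omega^jz+\sigma_j,\qquad|\sigma_j|<\tfrac12,\qquad j=1,2,3,
$$
and abbreviate $d_{k_j},m_{k_j},S_{k_jk_l},V_{k_jk_l}$ to $d_j,m_j,S_{jl},V_{jl}$. Then
\begin{equation}\label{g}
d_j=\sigma_jg_j,\qquad
g_j=3\omega^{2j}z^2+3\omega^jz\sigma_j+\sigma_j^2,\qquad|g_j|\ge n^2 .
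\end{equation}
Since $\omega-\omega^2=i\sqrt3$,
\begin{equation}\label{z}
k_1-k_2=2\pi in\quad\Longleftrightarrow\quad
z=2\nu n+\frac{i(\sigma_1-\sigma_2)}{\sqrt3}.
\end{equation}
The last formula by itself implies $|z-2\nu n|<1$.

For $j=1,2$ we have $|\Re(z-\omega^jz)|\ge3\nu-\sqrt3>3$, while all points of a
lattice have the same real part. Consequently:
\begin{itemize}
\item the lattice $k_3+2\pi i\Z$ has $J=\{k_3\}$;
\item if \eqref{z} holds, the lattice $k_1+2\pi i\Z$ has $J=\{k_1,k_2\}$.
\end{itemize}
In both cases the reduced system will be solved by the next lemma.

\begin{lemma}\label{Lfix}
Let $\Pi=\{\sigma\in\C^d:|\sigma|<\frac12\}$, where $|\sigma|=\max|\sigma_j|$, and let
$U$ be an open subset of a complex Banach space. If $\Phi:\Pi\times U\to\C^d$ is
analytic and $|\Phi|\le\frac18$, then for each $w\in U$ the equation
$\sigma=\Phi(\sigma,w)$ has a unique solution in $\Pi$. It is analytic in $w$.
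\end{lemma}

\begin{proof}
All solutions lie in the closed polydisc $|\sigma|\le\frac14$, which $\Phi(\cdot,w)$
maps into itself. There $\|d_\sigma\Phi\|\le\frac12$ by Cauchy's inequality, so
$\Phi(\cdot,w)$ is a contraction. Its iterates at $0$ are analytic in $w$ and
bounded, hence their limit is analytic.
\end{proof}

\subsection{One resonant point}
This case will give the multiplier $\tau_3$.

\begin{lemma}\label{Lone}
Let $n\in\Z_0$. On the set $|z-2\nu n|<1$, $u\in\cB_\C(\ve_0)$ there is an analytic
function $\sigma_3(z,u)$ such that
\begin{equation}\label{s3}
|\sigma_3|<\tfrac12,\qquad|\sigma_3|\le C\|u\|_1^2/|n|^3,
\end{equation}
and \eqref{eq} with $\lambda=z^3$ has a solution $f$ with $Tf=e^{k_3}f$ and $f(0)\ne0$.
\end{lemma}

\begin{proof}
For $J=\{k_3\}$ the system \eqref{red} has a nonzero solution if and only if
$d_3=-S_{33}$, that is, $\sigma_3=-S_{33}/g_3$. The right side is analytic in
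$(\sigma_3,z,u)$, and it is $O(\|u\|_1/n^2)$ by \eqref{rough} and \eqref{g}.
Thus Lemma~\ref{Lfix} applies, with $\ve_0$ independent of $n$.
At the solution, $|d_3|=|S_{33}|\le C\|u\|_1$. Now \eqref{fine} and $V_{33}=0$ give
$|S_{33}|\le C\|u\|_1^2/|n|$, which proves \eqref{s3}.
Taking $c_{k_3}=1$, we get $f(0)=m_3\ne0$.
\end{proof}

\subsection{Two resonant points}
Let $E(\lambda,u)$ be the space of solutions of \eqref{eq}, \eqref{bc}.
By the Cayley--Hamilton theorem, $T^3y$ is a linear combination of $y,Ty,T^2y$.
So $y\in E$ implies $y(3)=0$, whence $TE=E$ and $y$ vanishes on $\Z$.
It follows that \emph{$\lambda$ is an eigenvalue if and only if there is a Floquet
solution with $y(0)=0$}. These Floquet solutions are the eigenvectors of $T$ in $E$.

\begin{lemma}\label{Ltwo}
For each $n\in\Z_0$ there are analytic functions $\sigma_1,\sigma_2$ on
$\cB_\C(\ve_0)$, of modulus less than $\frac12$, with the following properties.

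i) Let $z=z_n(u)$ be given by \eqref{z}. The numbers $z_n^3$, $n\in\Z_0$, are
precisely the eigenvalues of \eqref{eq}, \eqref{bc}. The only eigenvalue of $T$ on
$E(z_n^3,u)$ is $e^{k_1}$.

ii) We have $\sigma_1,\sigma_2=O(\|u\|_1/n^2)$ and
\begin{equation}\label{s12}
\begin{aligned}
(2\pi n)^2(\sigma_1-\sigma_2)&=i(\sqrt3\,a_n+b_n)+O(\|u\|_1^2/|n|),\\
(2\pi n)^2(\sigma_1+\sigma_2)&=-a_n+\sqrt3\,b_n+O(\|u\|_1^2/|n|).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
i) Let $\lambda\in\C$ be arbitrary, and let $y\ne0$ be a solution with $Ty=e^ky$ and
$y(0)=0$. By Lemma~\ref{Lred}, the vector $(c_\xi)_{\xi\in J}$ is nonzero,
$\sum m_\xi c_\xi=0$, and all $m_\xi\ne0$. Hence $J$ contains at least two points.
They are close to two different cube roots of $\lambda$. If $z$ denotes the third
root, these points can be written as $k_1=\omega z+\sigma_1$ and
$k_2=\omega^2z+\sigma_2$ with $|\sigma_j|<\frac12$. They lie in one lattice, so
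\eqref{z} holds for some $n\in\Z_0$. Then $J=\{k_1,k_2\}$ and $e^k=e^{k_1}$.

Now fix $n$, and let $z$ be the function \eqref{z} of $(\sigma_1,\sigma_2)\in\Pi$.
The condition $y(0)=0$ means that $(c_{k_1},c_{k_2})$ is proportional to $(m_2,-m_1)$.
This vector solves \eqref{red} if and only if
\begin{equation}\label{pair}
d_1=\frac{m_1}{m_2}S_{12}-S_{11},\qquad d_2=\frac{m_2}{m_1}S_{21}-S_{22}.
\end{equation}
Dividing these equations by $g_1$ and $g_2$, we bring them to the form
$\sigma=\Phi(\sigma,u)$. Here $\Phi$ is analytic on $\Pi\times\cB_\C(\ve_0)$, and
$|\Phi|\le C\|u\|_1/n^2$ by \eqref{rough} and \eqref{g}.
Lemma~\ref{Lfix} gives exactly one solution for each $n$, and it is analytic in $u$.
Since $z_n^3\in\cD_n$ and these domains are disjoint, i) follows.

ii) At the solution, $d_j=O(\|u\|_1)$ and $\sigma_j=O(\|u\|_1/n^2)$. Hence
$$
k_1+k_2=-2\nu n+O(\|u\|_1),\qquad
g_j=\omega^{2j}(2\pi n)^2\big(1+O(\|u\|_1/|n|)\big).
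$$
We have $V_{11}=V_{22}=0$. The first of these relations and \eqref{ab} show that
$$
V_{12}=(k_1+k_2)\wh p(2\pi in)+\wh q(2\pi in)=a_n-ib_n+O(\|u\|_1^2/|n|),
$$
and likewise $V_{21}=a_n+ib_n+O(\|u\|_1^2/|n|)$. By \eqref{rough} and \eqref{fine},
$$
m_1/m_2=1+O(\|u\|_1/|n|),\qquad S_{jl}=V_{jl}+O(\|u\|_1^2/|n|).
$$
Substituting all this into \eqref{pair} and using $\omega^{-2j}=\omega^j$, we obtain
$$
(2\pi n)^2\sigma_1=\omega(a_n-ib_n)+O\Big(\frac{\|u\|_1^2}{|n|}\Big),\qquad
(2\pi n)^2\sigma_2=\omega^2(a_n+ib_n)+O\Big(\frac{\|u\|_1^2}{|n|}\Big).
$$
The difference and the sum of these relations are \eqref{s12}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{Ltwo}, the eigenvalues are $\mu_n=z_n^3\in\cD_n$, and they are analytic
in $u$. For real $u$ the number $\overline{\mu_n}\in\cD_n$ is also an eigenvalue,
so $\mu_n$ is real. Finally, \eqref{z} gives
$$
\mu_n-\mu_n^o=(2\pi n)^2\,\frac{i(\sigma_1-\sigma_2)}{\sqrt3}
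+O\Big(\frac{\|u\|_1^2}{|n|^3}\Big),
$$
and \eqref{ashc} follows from \eqref{s12}.
\end{proof}

\section{The norming constants and the mapping $h$}\label{S4}

\subsection{Norming constants}
For solutions $y$ of \eqref{eq} and $\wt y$ of \eqref{eqt} with the same $\lambda$,
consider the Lagrange form
$$
[y,\wt y]=y''\wt y-y'\wt y'+y\wt y''+2py\wt y .
$$
Differentiation shows that it does not depend on $x$. Hence $[Ty,T\wt y]=[y,\wt y]$.
Evaluation at $x=0$ shows that the form is nondegenerate. Therefore the multipliers
of \eqref{eq} are the reciprocals of those of \eqref{eqt}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $n\in\N$ and $u\in\cB_\C(\ve_0)$. Take $z,\sigma_1,\sigma_2,k_1$ from
Lemma~\ref{Ltwo} applied to $u^-$. Take $\sigma_3=\sigma_3(z,u)$, $k_3$ and $f$ from
Lemma~\ref{Lone} applied to $u$. The function $s=\sigma_1+\sigma_2+\sigma_3$ is
analytic in $u$. The relations $k_1+k_2+k_3=s$ and $k_1-k_2=2\pi in$ give
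\begin{equation}\label{s}
2k_1+k_3=s+2\pi in,\qquad |s|<\tfrac32,\qquad \Re k_3>2\nu-\tfrac32>2 .
\end{equation}

The substitution $x\mapsto-x$ turns \eqref{eqt} into \eqref{eq} with the coefficients
$u^-$. It preserves vanishing on $\Z$ and replaces $T$ by $T^{-1}$. Hence
$\wt\mu_n=\mu_n(u^-)=z^3$, and the only eigenvalue of $T$ on the corresponding
eigenspace $\wt E$ of \eqref{eqt}, \eqref{bc} is $e^{-k_1}$.

So $e^{k_1}$ and $e^{k_3}$ are multipliers of \eqref{eq} at $\lambda=\wt\mu_n$.
By \eqref{s}, we have $\Re k_1<0<\Re(k_1+k_3)$. Thus these two multipliers are
distinct, the third is $e^{-k_1-k_3}$, and only $e^{k_3}$ lies outside the unit
disc. This proves that $\tau_3(\wt\mu_n)=e^{k_3}$.

For $\wt y\in\wt E$ we have $[f,\wt y]=[Tf,T\wt y]=[f,e^{k_3}T\wt y]$.
The operator $1-e^{k_3}T$ is invertible on $\wt E$, so $[f,\wt y]=0$ for all
$\wt y\in\wt E$. At $x=0$ this reads
$$
f(0)\wt y''(0)=f'(0)\wt y'(0).
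$$
Since $f(0)\ne0$, a function $\wt y\in\wt E$ with $\wt y'(0)=0$ vanishes identically.
Hence $\dim\wt E=1$, the eigenfunction $\wt y_n$ exists and is unique, and
$\wt y_n'(1)=e^{-k_1}$. Now \eqref{s} gives
$$
\tau_3(\wt\mu_n)=e^s\,\wt y_n'(1)^2 .
$$
For real $u$, both $\wt y_n$ and $\tau_3(\wt\mu_n)$ are real by their uniqueness.
Then $e^s$ is real, and so is $s$, because $|s|<\pi$.
Thus $\tau_3(\wt\mu_n)>0$, and \eqref{defhs} becomes
\begin{equation}\label{hs}
h_{sn}=-(2\pi n)^2(\sigma_1+\sigma_2+\sigma_3).
\end{equation}
The right side is the required analytic extension.

By \eqref{ab}, we have $a_n(u^-)=a_n(u)$ and $b_n(u^-)=-b_n(u)$.
So \eqref{s3}, \eqref{s12} and \eqref{hs} give \eqref{ashs} for $n>0$.
The case of negative indices follows from \eqref{defhs} and the identities
$a_n(u_*^-)=-a_{-n}(u)$, $b_n(u_*^-)=-b_{-n}(u)$.
\end{proof}

\subsection{The mapping $h$}
Only Cauchy's inequality and the inverse function theorem are needed now.

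\begin{proof}[Proof of Theorem~\ref{T3}]
For $n\in\N$ we have
$$
a_{\pm n}=\wh q_{cn}\pm\wh{p'}_{sn}/\sqrt3,\qquad
b_{\pm n}=\pm\wh q_{sn}-\wh{p'}_{cn}/\sqrt3 .
$$
Thus $(\cF_nu,\cF_{-n}u)$ is obtained from
$(\wh{p'}_{cn},\wh{p'}_{sn},\wh q_{cn},\wh q_{sn})$ by an invertible matrix that does
not depend on $n$. By Parseval's identity, $\cF$ is an isomorphism.

Put $R=h-\cF$. Summing the squares of \eqref{ashc} and \eqref{ashs}, we get
$$
\|R(u)\|\le C_0\|u\|_1^2,\qquad u\in\cB_\C(\ve_0),
$$
with an absolute constant $C_0$. This proves \eqref{main}.
Vitali's theorem, applied to the truncations to $|n|\le L$, shows that $R$ is
analytic. Clearly $d_0R=0$. For $0<\|u\|_1<\ve_0/2$, Cauchy's inequality on the ball
of radius $\|u\|_1$ about $u$ gives $\|d_uR\|\le4C_0\|u\|_1$.

Let $\ve\le\ve_0/2$ satisfy $8C_0\|\cF^{-1}\|\ve\le1$. Then
$\|\cF^{-1}d_uR\|\le\frac12$ on the convex set $\cB_\C(\ve)$. Hence
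$$
\big\|\cF^{-1}\big(h(u)-h(w)\big)\big\|_1\ge\tfrac12\|u-w\|_1,
\qquad u,w\in\cB_\C(\ve),
$$
so $h$ is injective. Moreover, $d_uh=\cF(1+\cF^{-1}d_uR)$ is invertible at every
point. By the inverse function theorem, $h(\cB_\C(\ve))$ is open and $h^{-1}$ is
analytic.

Finally, $h$ is real on $\cB(\ve)$, so $h(\overline u)=\overline{h(u)}$ on
$\cB_\C(\ve)$. By injectivity, $h(u)$ is real only if $u$ is real.
\end{proof}

\end{document}
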